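\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title[Sharp conditions for Poisson pair correlation]{Sharp Diophantine conditions for the pair correlation of quadratic polynomials mod 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The numbers $(j-\alpha)^2/2N$ mod 1, $j\le N$, are the eigenphases of an integrable quantum map. Marklof and Yesha showed that for Diophantine $\alpha$ their pair correlation is Poisson after an average over $N$. We prove an asymptotic formula for each individual $N$, uniformly in the real number $\alpha$. It removes the average, with a power saving, and determines exactly for which $\alpha$ the limit is Poisson, both with and without averaging. Without averaging, the transition occurs when the continued fraction denominators of $\alpha$ grow like $q_{k+1}=q_k^{\log\log q_k/\log 2}$. In contrast, the correlations of order 30 and higher are unbounded for every real $\alpha$.
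\end{abstract}

\maketitle

\section{Introduction}

By Weyl's theorem \cite{Weyl}, the values of a polynomial $\varphi$ at the integers are uniformly distributed mod 1 if some non-constant term has an irrational coefficient. The simplest statistic on the scale of the mean spacing is the pair correlation measure
\[
R_{2,N}(A;\varphi)=\frac1N\#\{1\le i\ne j\le N:\ \varphi(i)-\varphi(j)\in N^{-1}A+\Z\}.
\]
It is called \emph{Poisson} if it tends to $|A|$ for every bounded interval $A$, as it does for independent uniform random points.

Rudnick and Sarnak \cite{RS} proved the Poisson limit for $\varphi(z)=\xi z^d$, $d\ge2$, and almost every $\xi$. For $d=2$, Heath-Brown \cite{HB} constructed admissible $\xi$, and Marklof and Str\"ombergsson \cite{MS} reduced the problem to the equidistribution of Kronecker sequences along horocycles. Hille \cite{Hille} has recently treated every fixed irrational $\xi$ of irrationality exponent less than three.

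Polynomials whose coefficients depend on $N$ arise as eigenphases of integrable quantum maps, for which the Berry--Tabor conjecture \cite{BT} predicts Poisson statistics. Zelditch \cite{Zel} confirmed this for the pair correlation, for almost all parameters and on average over $N$. This paper concerns the eigenphases of the quantized shear \cite{DDG},
\[
\varphi_N(z)=\frac{(z-\alpha)^2}{2N},
\]
for which Marklof and Yesha found an explicit sufficient condition. Recall that $\alpha$ is \emph{Diophantine of type $\kappa$} if $|\alpha-p/q|\gg q^{-\kappa}$ for all fractions $p/q$.

\begin{thm}[{Marklof--Yesha \cite[Theorem 1.4]{MY}}]\label{thm:MY}
If $\alpha$ is Diophantine of type $\kappa$ and $\max(\frac{17}{18},1-\frac2{9\kappa})<\eta\le1$, then for some $s>0$ and every bounded interval $A$,
\[
M^{-\eta}\sum_{M\le N\le M+M^\eta}R_{2,N}(A;\varphi_N)=|A|+O(M^{-s}).
\]
\end{thm}

Their numerical experiments suggested that the average is unnecessary. For sufficiently small $\kappa$ they derived this from a conjectural equidistribution statement on a Heisenberg manifold \cite[Conjecture 2.4, Proposition 2.5]{MY}.

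We will evaluate $R_{2,N}(A;\varphi_N)$ with no average and no hypothesis on $\alpha$. The answer involves the divisors of $N$. With $\phi$ denoting Euler's function and $\ell$ a prime, put
\[
\sigma_b(N)=\sum_{d\mid N,\ (d,b)=1}\frac{\phi(d)}d=\prod_{\ell^\nu\| N,\ \ell\nmid b}\Bigl(1+\nu-\frac\nu\ell\Bigr)
\]
and
\[
\mathfrak s(N,b)=\sigma_{2b}(N)\times\begin{cases}(1+\nu)/2&\text{if $b$ is odd and }2^\nu\|N,\\ 2&\text{if }b\equiv2\bmod4,\\ 1&\text{if }b\equiv0\bmod 4.\end{cases}
\]
Thus $\frac12\sigma_b(N)\le\mathfrak s(N,b)\le2\sigma_b(N)$.

\begin{thm}\label{thm:formula}
Let $\alpha\in\R$ and $N\ge1$, and let $a/b$ be a reduced fraction with
\[
Y:=\max(b,N|b\alpha-a|)\le\sqrt N.
\]
Then for every bounded interval $A$ and every $\epsilon>0$,
\begin{multline*}
R_{2,N}(A;\varphi_N)=|A|+\frac{\mathfrak s(N,b)}b\int_{-1}^1(1-|s|)\,\chi_A\bigl(Ns(\alpha-a/b)\bigr)\,ds\\
+O\bigl(\sigma_b(N)^\epsilon\,Y^{-1+\epsilon}+N^{-1/16+\epsilon}\bigr).
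\end{multline*}
The implied constant depends only on $A$ and $\epsilon$.
\end{thm}

A suitable $a/b$ always exists, by Dirichlet's theorem. The second term comes from the pairs of points that would coincide if $\alpha$ were replaced by $a/b$.

\begin{cor}\label{cor:dio}
If $\alpha$ is Diophantine of type $\kappa$, then
\[
R_{2,N}(A;\varphi_N)=|A|+O_{\alpha,A,\epsilon}\bigl(N^{-\min(1/\kappa,1/16)+\epsilon}\bigr).
\]
For every irrational $\alpha$, the pair correlation is Poisson along prime $N$.
\end{cor}

The Diophantine hypothesis is far from necessary, and we can replace it by the exact condition. Rational $\alpha=a/b$ are excluded, because the measure $R_{2,N}$ is then supported on $\frac1{2b}\Z$. For irrational $\alpha$, let $q_k$ be the denominators of its continued fraction convergents.

\begin{thm}\label{thm:all}
Let $\alpha$ be irrational. Then $R_{2,N}(A;\varphi_N)\to|A|$ for every bounded interval $A$ if and only if
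\begin{equation}\label{eq:crit}
\max_{N\le q_kq_{k+1}}\sigma_{q_k}(N)=o(q_k)\qquad(k\to\infty).
\end{equation}
This holds if $\Lambda<1/\log2$ and fails if $\Lambda>1/\log 2$, where
\[
\Lambda=\limsup_{k\to\infty}\frac{\log q_{k+1}}{\log q_k\,\log\log q_k}.
\]
\end{thm}

Diophantine numbers have $\Lambda=0$, so the transition takes place among the Liouville numbers. The averages of Theorem \ref{thm:MY} have a different threshold, which does not depend on their length.

\begin{thm}\label{thm:avg}
Let $\alpha$ be irrational and fix any $\eta\in(0,1]$. Then
\[
\lim_{M\to\infty}M^{-\eta}\sum_{M\le N\le M+M^\eta}R_{2,N}(A;\varphi_N)=|A|
\]
for every bounded interval $A$ if and only if $\phi(q_k)q_k^{-2}\log q_{k+1}\to0$.
\end{thm}

One might now expect the correlations of all orders to be Poisson, at least for $\alpha=\sqrt2$. This is false for every $\alpha$. Let $R_{m,N}$ be $1/N$ times the number of $m$-tuples of distinct $j_1,\dots,j_m\in\{1,\dots,N\}$ with $\|\varphi_N(j_1)-\varphi_N(j_i)\|\le1/N$ for all $i$, where $\|\cdot\|$ is the distance to $\Z$. Its Poisson limit would be $2^{m-1}$.

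\begin{thm}\label{thm:high}
For every real $\alpha$, the sequence $R_{m,N}$ is unbounded if $m\ge30$. If $m\ge83$, then even $R_{m,N}/N$ is unbounded, and hence so are the averages $M^{-\eta}\sum_{M\le N\le M+M^\eta}R_{m,N}$ for every $\eta\in(0,1]$.
\end{thm}

Sinai \cite{Sinai} found that high moments are not Poisson for quadratic polynomials with random coefficients. Rudnick, Sarnak and Zaharescu \cite[\S4]{RSZ} showed that square factors in the denominator of the leading coefficient produce clusters along arithmetic progressions. For $\varphi_N$ their mechanism needs unusually good rational approximations to $\alpha$. In Appendix \ref{app} we treat all other $\alpha$ by using quadratic progressions.

We do not claim that the constants $1/16$, $30$ and $83$ are optimal, and we neither use nor prove \cite[Conjecture 2.4]{MY}. The correlations of orders $3$ to $29$ are not determined here. Nor is the gap distribution, which the rare clusters behind Theorem \ref{thm:high} need not affect.

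\section{Outline of the proof: Congruences and amplification}

In Sections 2--5 we keep the notation of Theorem \ref{thm:formula}, and assume that $N$ is large in terms of $A$ and $\epsilon$. We write $\tau$ for the divisor function, $e(x)=\exp(2\pi ix)$, and
\[
\delta=\alpha-a/b,\qquad X=N/Y\ge Y,\qquad W(t)=\int_{-1}^1(1-|s|)\chi_A(t+N\delta s)\,ds.
\]

Put $u=i-j$ and $v=i+j$. The conditions $1\le i,j\le N$ become $v\equiv u\bmod2$ and $v\in J_{|u|/N}$, where $J_s=(Ns,2N-Ns]$ (empty if $s\ge1$). For $m\in\Z$,
\[
N\bigl(\varphi_N(i)-\varphi_N(j)-m\bigr)=\tfrac12(n-2\alpha u),\qquad n=uv-2Nm.
\]
For $z=(u,n)\in\Z^2$, viewed as a column vector, and an interval $J$, define
\begin{gather*}
\mathcal N(z,J)=\#\{v\in J\cap\Z:\ uv\equiv n\bmod 2N,\ v\equiv u\bmod2\},\\
\rho(z)=\mathcal N(z,(0,2N]),\qquad E(z,J)=\mathcal N(z,J)-\rho(z)\frac{|J|}{2N}.
\end{gather*}
The solutions $v$, if there are any, form a single residue class. Hence
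\begin{equation}\label{eq:triv}
|E(z,J)|\le1,\qquad \rho(z)\le(u,n,2N).
\end{equation}
Let $\Psi z=(u/N,\,n-2\alpha u)$ and $\mathcal R=[-1,1]\times2A$. Then
\begin{equation}\label{eq:R2}
R_{2,N}(A;\varphi_N)=\frac1N\sum_{z\ne0}\chi_{\mathcal R}(\Psi z)\,\mathcal N(z,J_{|u|/N}),
\end{equation}
since the terms with $u=0\neq n$ vanish for large $N$. Theorem \ref{thm:formula} will follow from the next two propositions.

\begin{prop}\label{prop:main}
With $F(\xi)=(1-|\xi_1|)\chi_{\mathcal R}(\xi)$,
\[
\frac1N\sum_{z\ne0}\rho(z)F(\Psi z)=|A|+\frac{\mathfrak s(N,b)}bW(0)+O\bigl(\sigma_b(N)^\epsilon Y^{-1+\epsilon}+N^{-1/2+\epsilon}\bigr).
\]
\end{prop}

\begin{prop}\label{prop:equi}
We have
\[
\frac1N\sum_{z\ne0}\chi_{\mathcal R}(\Psi z)\,E(z,J_{|u|/N})\ll N^{-1/16+\epsilon}+\frac{\log 2Y}Y.
\]
\end{prop}

Proposition \ref{prop:equi} says that the ratios $n/u$ mod $2N$ equidistribute as $(u,n)$ runs over a thin strip. In a reduced basis the strip is a box with sides $X$ and $Y$, typically both about $\sqrt N$, and at this size completion of sums just fails. We use the fact that $n/u$ is a function on the projective line. We cover the box by the sublattices of prime index about $N^{1/4}$ and apply Cauchy--Schwarz to the average over sublattices. The resulting complete sums are Kloosterman sums.

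This is an elementary version of the Hecke amplification with which Fouvry, Kowalski and Michel \cite{FKM1,FKM2} bounded algebraic twists of cusp forms and Eisenstein series to prime moduli. Here we need arbitrary moduli and uniformity in the shape of the box. Hecke operators also enter Hille's proof \cite{Hille}, in a different way.

\section{Background}

\subsection{Lattices}
A rectangle of area $V$, centered at $0$ with sides parallel to the axes, contains $O(1+V)$ primitive vectors of $\Z^2$. Every planar lattice has a positively oriented \emph{reduced} basis: its first vector is a shortest one, and the product of the two lengths is comparable to the covolume.

Put $q=b/(2,b)$ and $p=2a/(2,b)$, so that $p/q=2a/b$ in lowest terms.

\begin{lem}\label{lem:basis}
There is $g=\begin{pmatrix}q&q'\\p&p'\end{pmatrix}\in\mathrm{SL}(2,\Z)$ such that
\[
|\Psi g(x,y)|\asymp|x|/X+|y|/Y\qquad(x,y\in\R).
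\]
\end{lem}

\begin{proof}
The vector $\Psi(q,p)=(q/N,-2q\delta)$ has length $\asymp1/X$, and $\det\Psi=1/N$. So the component of $\Psi(q',p')$ orthogonal to it has length $\asymp1/Y$. Adding a multiple of $(q,p)$ to $(q',p')$ makes the parallel component $O(1/X)=O(1/Y)$.
\end{proof}

\subsection{Kloosterman sums and divisor sums}
We use three classical results. The Weil--Estermann bound \cite[Corollary 11.12]{IK} is
\begin{equation}\label{eq:weil}
\Bigl|\sum_{x\bmod c,\ (x,c)=1}e\Bigl(\frac{mx+n\bar x}c\Bigr)\Bigr|\le\tau(c)(m,n,c)^{1/2}c^{1/2}.
\end{equation}
Wigert's theorem \cite[Theorem 317]{HW} gives
\begin{equation}\label{eq:wigert}
\max_{n\le x}\tau(n)\le2^{(1+o(1))\log x/\log\log x}.
\end{equation}
By Shiu's theorem \cite[Theorem 1]{Shiu}, for fixed $\eta\in(0,1]$ and uniformly over multiplicative functions $f$ with $0\le f\le\tau$,
\begin{equation}\label{eq:shiu}
\sum_{M\le N\le M+M^\eta}f(N)\ll_\eta\frac{M^\eta}{\log M}\exp\Bigl(\sum_{\ell\le2M}\frac{f(\ell)}\ell\Bigr).
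\end{equation}

\section{The expected pair correlation function}

We sum along the lines $y=\text{const}$, where
\[
z=(u,n)=g(x,y)=(qx+q'y,\ px+p'y),\qquad y=qn-pu.
\]
Let $\mathfrak S(y)$ be the mean of $\rho(g(x,y))$ over $x$ mod $2N$, and let $N_0$ be the largest divisor of $2N$ coprime to $q$.

\begin{lem}\label{lem:local}
We have $\mathfrak S(y)=\sum_{d\mid(y,N_0)}\lambda(d)$, where $|\lambda(d)|\le1$ and $\sum_{d\mid N_0}\lambda(d)/d=\frac12$. Moreover $\mathfrak S(0)/q=\mathfrak s(N,b)/b$.
\end{lem}

\begin{proof}
By the Chinese remainder theorem, $\mathfrak S=\prod_{\ell^\nu\|2N}\mathfrak S_\ell$. Here $\ell^\nu\mathfrak S_\ell(y)$ counts the pairs $(x,v)$ mod $\ell^\nu$ with $uv\equiv n$, and with $v\equiv u\bmod2$ if $\ell=2$.

If $\ell\mid q$, then $uv-n=x(qv-p)+y(q'v-p')$ shows that each $v$ determines exactly one $x$. So $\mathfrak S_\ell=1$ for odd $\ell$. For $\ell=2$ (the case $4\mid b$) the parity condition is $v\equiv q'y$, and $\mathfrak S_2=\frac12$.

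If $\ell\nmid q$, change variables from $(x,v)$ to $(u,v')$ with $v'=qv-p$. The congruence becomes $uv'\equiv y$, which has $\ell^\nu s_\ell(y)$ solutions, where
\[
s_\ell(y)=\sum_{d\mid(y,\ell^\nu)}\frac{\phi(\ell^\nu/d)}{\ell^\nu/d}.
\]
Thus $\mathfrak S_\ell=s_\ell$ for odd $\ell$. This has mean $1$ in $y$, and $s_\ell(0)=1+\nu-\nu/\ell$. For $\ell=2$ the parity condition is $v'\equiv u+p$. The number of solutions with $u,v'$ of opposite parity is $2^\nu1_{2\mid y}$. Hence $\mathfrak S_2(y)=1_{2\mid y}$ if $p$ is odd (the case $b\equiv2\bmod4$), and $\mathfrak S_2(y)=s_2(y)-1_{2\mid y}$ if $p$ is even (the case $b$ odd).

In all three cases $\mathfrak S_2$ has mean $\frac12$. Multiplying the local factors gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The function $f_y(x)=F(\Psi g(x,y))$ has total variation at most $2$, and it vanishes unless $|x|\ll X$ and $|y|\ll Y$. Since $n-2\alpha u=y/q-2\delta u$,
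\[
\int_\R f_y(x)\,dx=\frac NqW\Bigl(\frac y{2q}\Bigr).
\]
The function $W$ is the convolution of $\chi_A$ with a triangular probability distribution on $[-N|\delta|,N|\delta|]$, and $Y/b=\max(1,N|\delta|)$. Therefore
\begin{equation}\label{eq:W}
\int W=|A|,\qquad W(t)=0\text{ unless }|t|\ll Y/b,\qquad \sup W+\operatorname{Var}W\ll b/Y.
\end{equation}
Put $\mathcal T=\sum_{d\mid N_0}1/\max(d,Y)$.

\emph{The lines $y\ne0$.} Multiplying $u$ or $n$ by a unit mod $2N$ does not change $\rho(z)$, so $\rho(z)$ depends only on $(u,2N)$ and $(n,2N)$. On the line we have $\rho\le(y,2N)$, by \eqref{eq:triv}. By M\"obius inversion, $\rho(g(x,y))$ is thus a linear combination of at most $\tau(2N)^4$ indicator functions of arithmetic progressions in $x$, with coefficients bounded by $(y,2N)$. Hence
\[
\sum_x\rho(g(x,y))f_y(x)=\mathfrak S(y)\frac NqW\Bigl(\frac y{2q}\Bigr)+O\bigl((y,2N)N^\epsilon\bigr).
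\]
These errors sum to $O(YN^{2\epsilon})$ over $0<|y|\ll Y$. Next, \eqref{eq:W} gives
\[
\sum_{y\ne0,\ d\mid y}W\Bigl(\frac y{2q}\Bigr)=\frac{2q|A|}d+O\Bigl(\frac q{\max(d,Y)}\Bigr),
\]
the sum being empty when $d/Y$ is large. By Lemma \ref{lem:local}, the lines $y\neq0$ contribute $N|A|+O(N\mathcal T+N^{1/2+2\epsilon})$ to $\sum_z\rho(z)F(\Psi z)$.

\emph{The line $y=0$.} Here the congruence is $x(qv-p)\equiv0$. The factor of $\rho(g(x,0))$ at $\ell^\nu\|2N$ depends only on $(x,\ell^\nu)$ and lies between $0$ and $(x,\ell^\nu)$. If $\ell\mid q$, it vanishes unless $\ell^\nu\mid x$. Taking successive differences at each prime, we get
\[
\rho(g(x,0))=\sum_{d\mid N_0}\lambda_0(d)1_{(2N/d)\mid x},\qquad|\lambda_0(d)|\le2N/d,
\]
and averaging over $x$ shows that $\sum\lambda_0(d)d/2N=\mathfrak S(0)$. Also
\[
\sum_{x\ne0,\ (2N/d)\mid x}f_0(x)=\frac d{2N}\int f_0+O\bigl(\min(1,d/Y)\bigr).
\]
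So this line contributes $N\mathfrak S(0)W(0)/q+O(N\mathcal T)$.

Finally, for $0<\epsilon<1$,
\[
\mathcal T\le Y^{-1+\epsilon}\prod_{\ell\mid N_0}(1-\ell^{-\epsilon})^{-1}\ll Y^{-1+\epsilon}\sigma_b(N)^\epsilon.
\]
Indeed each odd $\ell\mid N_0$ contributes a factor at least $5/3$ to $\sigma_b(N)$, and $(1-\ell^{-\epsilon})^{-1}\le(5/3)^\epsilon$ for all but $O_\epsilon(1)$ primes.
\end{proof}

\section{An arithmetic equidistribution result}

Let $1\le c\le2N$ and $L=N^{1/4}$. For $h$ mod $c$ define
\[
K_h(u,n)=\begin{cases}e(hn\bar u/c)&\text{if }(u,c)=1,\\0&\text{otherwise.}\end{cases}
\]
This is a function on the projective line $\mathbb P_c$, the set of pairs $(u,n)$ mod $c$ with $(u,n,c)=1$, up to multiplication by units. For an integer matrix $G=(G_{ij})$ put
\[
\mathfrak d(G)=\gcd(G_{12},\,G_{11}-G_{22},\,c).
\]

\subsection{Correlation sums}

\begin{lem}\label{lem:corr}
If $(\det G,c)=1$, then
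\[
\sum_{t\in\mathbb P_c}K_h(Gt)\overline{K_h(t)}\ll c^{1/2+\epsilon}(h,c)^{1/2}\mathfrak d(G)^{1/2}.
\]
\end{lem}

\begin{proof}
Only $t=(1,s)$ contributes. The sum is $\sum e(h\psi(s)/c)$, taken over $s$ mod $c$ with $x=G_{11}+G_{12}s$ a unit, where $\psi(s)=(G_{21}+G_{22}s)/x-s$. By the Chinese remainder theorem it suffices to prove the bound for $c=\ell^\nu$, with $c^\epsilon$ and the implied constant replaced by $2\nu+1$. The case $\ell^\nu\mid h$ is trivial. Otherwise we cancel $(h,\ell^\nu)$ and may assume that $\ell\nmid h$.

Let $\ell^j=(G_{12},\ell^\nu)$. If $j\ge1$, then $G_{11}$ is a unit, and the shift $s\mapsto s+\ell^{\nu-j}$ changes $\psi$ by $\ell^{\nu-j}(G_{22}\overline{G_{11}}-1)$ mod $\ell^\nu$. So the sum vanishes unless $\ell^j\mid G_{11}-G_{22}$. We may therefore assume that $\mathfrak d(G)=\ell^j$.

If $j=\nu$, the trivial bound suffices. If $j<\nu$, write $G_{12}=\ell^jm$ with $\ell\nmid m$. Then $x$ runs over the units mod $\ell^{\nu+j}$ that are congruent to $G_{11}$ mod $\ell^j$, and
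\[
\ell^jm\,\psi(s)=\operatorname{tr}G-x-\det G/x.
\]
Detect the congruence on $x$ by additive characters. The sum becomes an average of Kloosterman sums mod $\ell^{\nu+j}$, with unimodular weights, in which the coefficient $-h\bar m\det G$ of $\bar x$ is a unit. By \eqref{eq:weil}, each is at most $(2\nu+1)\ell^{(\nu+j)/2}$.
\end{proof}

Next we show that $\mathfrak d$ is small on average. For $1\le H,S\le L$, let $\mathcal M(H,S)$ be the set of integer matrices $P$ with
\[
|P_{11}|,|P_{22}|\le C_0H,\qquad|P_{12}|\le C_0HS,\qquad|P_{21}|\le C_0H/S,
\]
where $C_0$ is a fixed large constant. Let $g$ be as in Lemma \ref{lem:basis}, and note that $1\le q\le L^2$.

\begin{lem}\label{lem:count}
We have $\sum_{P\in\mathcal M(H,S)}\mathfrak d(gPg^{-1})^{1/2}\ll N^\epsilon H^2L^2$.
\end{lem}

\begin{proof}
Fix $d\mid c$ and put $f=(q,d)$. If $d\mid\mathfrak d(gPg^{-1})$, then mod $d$ the matrix $gPg^{-1}$ is a scalar plus a multiple of $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Conjugating back, for some $\mu$ we have
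\[
(P_{22}-P_{11},\,P_{21},\,P_{12})\equiv\mu\,(2qq',\,q^2,\,-q'^2)\pmod d.
\]
We bound the number of pairs $(P_{22}-P_{11},P_{21})$ in two ways. Both entries are multiples of $f$, so there are $\ll1+H/f+H^2/(Sf^2)$ pairs. Also, any two pairs have determinant divisible by $d$. If $d/H^2$ is large, they are therefore collinear and there are $O(H)$ of them; otherwise there are trivially $O(H^2)$. In either case there are $\ll H+H^3d^{-1/2}$.

Since $(2qq',q^2)\mid2q$, the pair determines $\mu$, and hence $P_{12}$, modulo $d/(2q,d)\ge d/2f$. This leaves $\ll1+HSf/d$ values of $P_{12}$, and there are $O(H)$ values of $P_{11}$. So $d^{1/2}$ times the number of $P$ is
\begin{align*}
&\ll d^{1/2}H\Bigl(H+\frac{H^3}{d^{1/2}}+\frac{HSf}d\Bigl(1+\frac Hf+\frac{H^2}{Sf^2}\Bigr)\Bigr)\\
&\ll H^2\bigl(d^{1/2}+H^2+Sf^{1/2}+HS\bigr)\ll H^2L^2,
\end{align*}
because $d\le2L^4$ and $f\le L^2$. Now sum over $d\mid c$.
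\end{proof}

\subsection{Amplification}
The following one-sided estimate is designed to handle sharp cutoffs.

\begin{prop}\label{prop:amp}
Let $X_1\ge Y_1>0$ with $V:=X_1Y_1\le c$, and let $\omega$ be a linear map of $\R^2$ with $|\omega g(x,y)|\asymp|x|/X_1+|y|/Y_1$. Let
\[
\Phi(\xi,z)=\sum_{h\bmod c}\Phi_h(\xi)K_h(z)
\]
be real-valued, where $|\Phi_h|\le B_h$ and the $\Phi_h$ are supported in a fixed bounded subset of $\R^2$. For $0<\Delta\le1$ put $\Phi_*(z)=\inf_{|\xi-\omega z|\le\Delta}\Phi(\xi,z)$. Then
\[
\sum_{z\ \mathrm{primitive}}\Phi_*(z)\le C_\epsilon N^\epsilon\Delta^{-1}\bigl(N^{1/2}+V^{1/2}N^{3/8}\bigr)\sum_{h\bmod c}B_h(h,c)^{1/4}.
\]
Here $C_\epsilon$ depends only on $\epsilon$, the bounded set, and the constants in the hypothesis on $\omega$.
\end{prop}

\begin{proof}
\emph{Step 1: bases of sublattices.} Let $\mathcal P$ be the set of primes $\ell\in[L,2L]$ not dividing $c$, so that $|\mathcal P|\gg L/\log N$. For each $\ell\in\mathcal P$ we write each of the $\ell+1$ sublattices of index $\ell$ in $\Z^2$ as $\gamma\Z^2$, for one chosen matrix $\gamma$ with $\det\gamma=\ell$. Put $S=\min(X_1/Y_1,L)$. We arrange that the $\gamma$ fall into $O(\log N)$ families $\mathcal F$, each with a diagonal matrix $D$, such that:
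\begin{itemize}
\item[(a)] $\det D\asymp L/V$, and $\Omega_\gamma=\omega g\gamma D^{-1}$ and its inverse are bounded for $\gamma\in\mathcal F$;
\item[(b)] $\gamma_1\adj\gamma_2\in\mathcal M(L,S)$ for $\gamma_1,\gamma_2\in\mathcal F$.
\end{itemize}

If $X_1/Y_1\le L$, choose $\gamma$ so that the columns of $\diag(1/X_1,1/Y_1)\gamma$ form a reduced basis. The first column has length in $[1/X_1,\ell/X_1]$. Group the $\gamma$ by the dyadic size $\varrho$ of this length, and take $D=\diag(\varrho,L/(V\varrho))$. Then (a) holds. It implies that $\diag(1/X_1,1/Y_1)\gamma_1\gamma_2^{-1}\diag(X_1,Y_1)$ is bounded, which gives (b).

If $X_1/Y_1>L$, take the two families
\begin{align*}
\gamma&=\begin{pmatrix}\ell&j\\0&1\end{pmatrix}\quad(0\le j<\ell),&D&=\diag(L/X_1,1/Y_1),\\
\gamma&=\diag(1,\ell),&D&=\diag(1/X_1,L/Y_1).
\end{align*}
For these, (a) and (b) follow by multiplying out.

\emph{Step 2: a mean square.} We claim that for any coefficients $|a_\gamma|\le1$,
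\begin{equation}\label{eq:ms}
\sum_{t\in\mathbb P_c}\Bigl|\sum_{\gamma\in\mathcal F}a_\gamma K_h(g\gamma t)\Bigr|^2\ll N^{1/2+\epsilon}(h,c)^{1/2}L^4.
\end{equation}
Expand the square and take $g\gamma_2t$ as the new variable. By Lemma \ref{lem:corr}, it suffices to show that $\sum_{\gamma_1,\gamma_2}\mathfrak d(gPg^{-1})^{1/2}\ll N^\epsilon L^4$, where $P=\gamma_1\adj\gamma_2$.

Let $\ell_i=\det\gamma_i$, so that $\det P=\ell_1\ell_2$. If $P\not\equiv0\bmod\ell_1$, then $\gamma_1\Z^2=P\Z^2+\ell_1\Z^2$. So $P$ and $\ell_1$ determine $\gamma_1$, and then $\gamma_2$. Each $P$ thus arises at most twice in this way, and Lemma \ref{lem:count} with $H=L$ gives the required bound.

If $P=\ell_1P'$ with $P'$ integral, then $\ell_1=\ell_2$, $P'\in\mathcal M(1,S)$ and $\gamma_1=P'\gamma_2$. Each $P'$ arises $O(L^2)$ times, and $P$ and $P'$ give the same value of $\mathfrak d$. Lemma \ref{lem:count} with $H=1$ completes the proof of \eqref{eq:ms}.

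\emph{Step 3: covering.} A primitive vector lies in exactly one sublattice of index $\ell$, and is primitive there. Hence
\begin{equation}\label{eq:cover}
|\mathcal P|\sum_{z\ \mathrm{primitive}}\Phi_*(z)=\sum_{\mathcal F}\sum_{\gamma\in\mathcal F}\ \sum_{w,\,\gamma w\ \mathrm{primitive}}\Phi_*(g\gamma w).
\end{equation}
Fix $\mathcal F$. Since $\omega g\gamma w=\Omega_\gamma Dw$, we may restrict $w$ to the set $\mathcal W$ of primitive vectors with $Dw$ in a fixed large square centered at $0$. We have $|\mathcal W|\ll1+V/L$. Two elements of $\mathcal W$ have determinant $O(V/L)$, which is less than $c$ for large $N$. So the map $\mathcal W\to\mathbb P_c$ is at most two-to-one.

Cut the square into $O(\Delta^{-2})$ cells, so small that their images under every $\Omega_\gamma$ have diameter at most $\Delta$. Let $\mathcal W_\zeta$ be the set of $w\in\mathcal W$ with $Dw$ in the cell with center $\zeta$. For such $w$,
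\[
\Phi_*(g\gamma w)\le\Phi(\Omega_\gamma\zeta,g\gamma w).
\]
After inserting this bound, we drop the condition that $\gamma w$ is primitive. If $w$ is primitive and $\gamma w$ is not, then $g\gamma w=\ell z'$ with $z'$ primitive and $|\omega z'|\ll1/L$. There are $\ll1+V/L^2$ such $z'$, and $z'$ and $\gamma$ determine $w$. So the added terms total $O((L^2+V)\sum_hB_h)$.

By Cauchy--Schwarz and \eqref{eq:ms}, the complete sum is at most
\begin{align*}
&\sum_h\sum_\zeta\sum_{w\in\mathcal W_\zeta}\Bigl|\sum_{\gamma\in\mathcal F}\Phi_h(\Omega_\gamma\zeta)K_h(g\gamma w)\Bigr|\\
&\qquad\ll N^{1/4+\epsilon}L^2\sum_hB_h(h,c)^{1/4}\sum_\zeta|\mathcal W_\zeta|^{1/2}\\
&\qquad\ll N^{1/4+\epsilon}L^2\Delta^{-1}(1+V/L)^{1/2}\sum_hB_h(h,c)^{1/4}.
\end{align*}
Insert these bounds in \eqref{eq:cover} and divide by $|\mathcal P|$. The proposition follows, since $L=N^{1/4}$ and $V\le2N$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:equi}}
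Write the non-zero vectors as $kz$, with $k\ge1$ and $z=(u,n)$ primitive. Put $\Delta=N^{-1/16}$ and $k_0=\min(Y,N^{1/16})$.

We first discard $k>k_0$. In the coordinates of Lemma \ref{lem:basis}, the line $y=0$ has $O(X)$ points in $\Psi^{-1}\mathcal R$. Off this line, $\Psi(kz)\in\mathcal R$ forces $k\ll Y$ and leaves $O(N/k^2)$ choices of $z$. By \eqref{eq:triv}, the terms with $k>k_0$ total $O(X+N/k_0)=O(X+N^{15/16})$.

Now fix $k\le k_0$ and put $c=2N/(k,2N)$. The congruence $kuv\equiv kn\bmod2N$ is equivalent to $uv\equiv n\bmod c$. As $z$ is primitive, this is soluble only if $(u,c)=1$. In that case $ku\equiv k\bmod2$, because $c$ is even when $k$ is odd. Therefore
\[
\mathcal N(kz,J)=\sum_{h\bmod c}K_h(z)\,\frac1c\sum_{v\in J,\ v\equiv k\,(2)}e(-hv/c).
\]
It follows that $E(kz,J)=\sum_h\beta_h(J)K_h(z)$, where, uniformly in $J$,
\[
\beta_h(J)\ll\begin{cases}(c\,\|2h/c\|)^{-1}&\text{if }c\nmid2h,\\ c^{-1}&\text{if }c\mid2h.\end{cases}
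\]
(In the first case the sum over the full period $(0,2N]$ vanishes. In the second, the main terms cancel.) Since $(h,c)\le(2h,c)$, these bounds $B_h$ satisfy $\sum_hB_h(h,c)^{1/4}\ll N^\epsilon$.

We apply Proposition \ref{prop:amp} with $\omega=k\Psi$, $X_1=X/k$ and $Y_1=Y/k$, so that $V=N/k^2\le c$, to each of the functions
\[
\Phi^\pm(\xi,z)=\pm\chi_{\mathcal R}(\xi)\sum_h\beta_h\bigl(J_{|\xi_1|\mp\Delta}\bigr)K_h(z).
\]
If $|\xi-\omega z|\le\Delta$, then $J_{|\xi_1|+\Delta}\subset J_{|ku|/N}\subset J_{|\xi_1|-\Delta}$, and the lengths differ by at most $4\Delta N$. Also $\rho(kz)\le k$. Let $\partial$ be the closed $\Delta$-neighborhood of the boundary of $\mathcal R$. By monotonicity of $\mathcal N$ in $J$ and by \eqref{eq:triv},
\[
\pm\chi_{\mathcal R}(\omega z)E(kz,J_{|ku|/N})\le\Phi^\pm_*(z)+2\Delta k\,\chi_{\mathcal R}(\omega z)+2\chi_\partial(\omega z).
\]
The lattice $\omega\Z^2$ has covolume $k^2/N$, and it has a fundamental parallelogram of diameter $\ll k/Y\le1$. So it has $O(N/k^2)$ points in $\mathcal R$ and $O((\Delta+k/Y)N/k^2)$ points in $\partial$. Using both signs, the contribution of $k$ is
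\[
\ll N^{2\epsilon}\Delta^{-1}\bigl(N^{1/2}+N^{7/8}/k\bigr)+\Delta N/k+X/k.
\]
Summing over $k\le k_0$ gives $O(N^{15/16+3\epsilon}+X\log2Y)$, as required. \qed

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{thm:formula} and Corollary \ref{cor:dio}}
For $|u|\le N$ we have $|J_{|u|/N}|/2N=1-|u|/N$. So \eqref{eq:R2} is the sum of the expressions in Propositions \ref{prop:main} and \ref{prop:equi}, which proves the theorem.

By \eqref{eq:W}, the second term in the theorem is $O(\sigma_b(N)/Y)$. If $\alpha$ has type $\kappa$, then $Y\gg\max(b,Nb^{1-\kappa})\ge N^{1/\kappa}$, while $\sigma_b(N)\le\tau(N)\ll N^\epsilon$. If $N$ is prime, then $\sigma_b(N)\le2$, and $Y\to\infty$ for irrational $\alpha$. This proves the corollary. \qed

\subsection{Proof of Theorem \ref{thm:all}}
Define $k=k(N)$ by $q_k\le\sqrt N<q_{k+1}$, and put
\[
\mathcal E_N=\frac{\sigma_{q_k}(N)}{\max(q_k,N/q_{k+1})}.
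\]
Theorem \ref{thm:formula} applies with $b=q_k$, and $Y\asymp\max(q_k,N/q_{k+1})\to\infty$. For small $\epsilon$ its error term is $\ll Y^{-1/2}(1+\mathcal E_N)+o(1)$. Its second term is $O(\mathcal E_N)$, and is $\asymp\mathcal E_N$ for $A=[-1,1]$. Hence, for some $c_1>0$,
\begin{equation}\label{eq:EN}
\begin{aligned}
R_{2,N}(A;\varphi_N)-|A|&\ll\mathcal E_N+o(1),\\
R_{2,N}([-1,1];\varphi_N)-2&\ge c_1\mathcal E_N-o(1).
\end{aligned}
\end{equation}
So the limit is Poisson if and only if $\mathcal E_N\to0$.

Let $T_k=q_k^{-1}\max_{N\le q_kq_{k+1}}\sigma_{q_k}(N)$. We claim that $\mathcal E_N\ll T_{k(N)}$. This is clear if $t=N/(q_kq_{k+1})\le1$. If $t>1$, remove prime factors from $N$ one at a time until the quotient is at most $q_kq_{k+1}$. This gives $N=N'm\ell$ with $N'\le q_kq_{k+1}$, $m<t$ and $\ell$ prime. Then
\[
\sigma_{q_k}(N)\le\tau(m\ell)\sigma_{q_k}(N')\le2tq_kT_k,
\]
while the denominator of $\mathcal E_N$ is $tq_k$. Thus \eqref{eq:crit} is sufficient.

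Conversely, suppose that $T_k\gg1$ for infinitely many $k$, and let $N$ attain the maximum. Then $\tau(N)\gg q_k$, so $N\ge q_k^2$ for large $k$. Hence $k(N)=k$ and $\mathcal E_N=T_k\gg1$. Thus \eqref{eq:crit} is necessary.

If $\Lambda<\lambda<1/\log2$, then $\log(q_kq_{k+1})\le\lambda\log q_k\log\log q_k$ for large $k$. By \eqref{eq:wigert}, $T_k\le q_k^{\lambda\log2-1+o(1)}\to0$.

If $\Lambda>\lambda>1/\log2$, let $N$ be the product of the first $\lfloor\lambda\log q_k\rfloor$ primes. Then $\log N\sim\lambda\log q_k\log\log q_k$, so $N\le q_{k+1}$ for infinitely many $k$. Since $q_k$ has $o(\log q_k)$ distinct prime factors,
\[
\sigma_{q_k}(N)=\prod_{\ell\mid N,\ \ell\nmid q_k}(2-1/\ell)=q_k^{\lambda\log2+o(1)},
\]
and $T_k$ is unbounded. \qed

\subsection{Proof of Theorem \ref{thm:avg}}
By \eqref{eq:EN}, the averaged limit is Poisson if and only if
\[
\overline{\mathcal E}(M)=M^{-\eta}\sum_{M\le N\le M+M^\eta}\mathcal E_N\to0.
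\]
Put $U_k=\phi(q_k)q_k^{-2}\log q_{k+1}$. On $[M,2M]$ the index $k(N)$ takes at most three values, since $q_{k+2}\ge2q_k$. For each of them $q_k\le\sqrt{2M}$ and $M<q_{k+1}^2$. By \eqref{eq:shiu},
\[
M^{-\eta}\sum_{M\le N\le M+M^\eta}\frac{\sigma_{q_k}(N)}{q_k}\ll\frac{\phi(q_k)}{q_k^2}\log M\ll U_k.
\]
So $U_k\to0$ is sufficient.

Suppose that $U_k\gg1$ for infinitely many $k$, and take $M=q_{k+1}$. Then $\log M\gg q_k$. For large $k$ and all $N\in[M,2M]$ we thus have $k(N)=k$ and $\mathcal E_N=\sigma_{q_k}(N)/q_k$. Counting the multiples of each $d\le M^\eta/2$ gives
\[
\overline{\mathcal E}(M)\gg\frac1{q_k}\sum_{\substack{d\le M^\eta/2\\(d,q_k)=1}}\frac{\phi(d)}{d^2}\ge\frac{\phi(q_k)}{q_k^2}\sum_{d\le M^\eta/2}\frac{\phi(d)}{d^2}\gg U_k\gg1.
\]
The middle inequality holds because the sum of $\phi(d)/d^2$ over integers composed of prime factors of $q_k$ is at most $q_k/\phi(q_k)$. \qed

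\appendix

\section{Divergence of higher correlations}\label{app}

We prove Theorem \ref{thm:high}; the notation here is independent of Sections 2--5. If $N=2c$, then
\[
\varphi_N(j_0+2U)-\varphi_N(j_0)=\frac{(j_0-\alpha)U+U^2}c.
\]
We will find an integer polynomial $U(x)$ and $H$ values of $j_0$ with the following properties. For integers $0\le x<T$, the numerator above is within $1/4$ of a multiple of $c$. Moreover, the $HT$ integers $j_0+2U(x)$ are distinct and lie in $[1,N]$. Each $j_0$ then gives $T$ points at mutual distance at most $1/N$. So, for large $T$,
\begin{equation}\label{eq:cluster}
R_{m,N}\gg_m HT^m/N.
\end{equation}

\subsection{Arithmetic progressions}
Suppose that $|q\alpha-p|\le q^{-14/13}$ has integer solutions with $q$ arbitrarily large. This includes rational $\alpha$. Following the idea of \cite[\S4]{RSZ}, take
\[
T=\lfloor q^{1/26}/3\rfloor,\qquad Q=1+qT,\qquad c=Q^2,\qquad U(x)=Qqx.
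\]
There are $H=q$ values $j_0\in[1,Qq]$ with $qj_0\equiv p\bmod Q$. For these the numerator is congruent mod $c$ to $Qx(p-q\alpha)$, of absolute value at most $2T^2q^{-1/13}<1/4$. The integers $j_0+2Qqx$ are distinct and at most $2Q^2=N$. As $q\asymp T^{26}$ and $N\asymp T^{54}$, \eqref{eq:cluster} gives
\[
R_{m,N}\gg T^{m-28},\qquad R_{m,N}/N\gg T^{m-82}.
\]

\subsection{Quadratic progressions}
Otherwise $\|n\alpha\|\gg n^{-14/13}$ for all $n\ge1$. Take a convergent $p/q$ of $\alpha$ with $q$ large and $\xi=q\alpha-p>0$, so that $q^{-14/13}\ll\xi<1/q$. Put $T=\lfloor q^{0.158}\rfloor$.

\begin{lem}\label{lem:QR}
There are positive integers $Q,R$ with $(Q(Q+pR),q)=1$ and
\[
9qT^2\le Q\asymp R\xi,\qquad R\ll q^{2.841},\qquad QT^2|Q-R\xi|=o(1).
\]
\end{lem}

\begin{proof}
Let $Q_i/R_i$ be the convergent of $\xi$ with $R_i\le q^{2.84}<R_{i+1}$. Since
\[
1/R_{i+1}>|R_i\xi-Q_i|\ge\|qR_i\alpha\|\gg(qR_i)^{-14/13},
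\]
we have $R_i\gg q^{1.637}$. Put $m_0=\lceil10qT^2/(\xi R_i)\rceil$ and $Z=q^{0.001}$. Then $m_0R_i\le R_i+10qT^2/\xi\ll q^{2.84}$. Consider
\[
(Q,R)=m_1(Q_i,R_i)+m_2(Q_{i-1},R_{i-1}),\qquad 0<m_1-m_0\le Z,\quad 0<m_2\le Z.
\]
The map $(m_1,m_2)\mapsto(Q,Q+pR)$ has determinant $\pm p$, which is coprime to $q$. For $d_1,d_2\mid q$, the conditions $d_1\mid Q$ and $d_2\mid Q+pR$ therefore define a sublattice of index $d_1d_2$. It has $Z^2/(d_1d_2)+O(Z)$ points in our square. By M\"obius inversion, the number of pairs satisfying the coprimality condition is
\[
Z^2(\phi(q)/q)^2+O(Z\tau(q)^2)>0.
\]
Fix one. Then $10qT^2/\xi\le R\ll Zm_0R_i\ll q^{2.841}$, and
\[
|Q-R\xi|\le m_1/R_{i+1}+m_2/R_i\ll Z/R_i=o(1).
\]
Hence $9qT^2\le Q\asymp R\xi\ll Z(R_i/q+qT^2)$, and
\[
QT^2|Q-R\xi|\ll Z^2(T^2/q+qT^4/R_i)\ll q^{-0.003}.\qedhere
\]
\end{proof}

Choose $0\le y<q$ with $q\mid p+y(Q+pR)$. Define integers $B,B'$ by
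\[
B=1+yR,\qquad qB'=p+y(Q+pR)=pB+yQ.
\]
Then $q(B'-B\alpha)=y(Q-R\xi)-\xi$, so
\begin{equation}\label{eq:B}
|B'-B\alpha|\le|Q-R\xi|+\xi/q.
\end{equation}
The congruences
\[
qj_0\equiv p\pmod Q,\qquad Bj_0\equiv B'\pmod{QR}
\]
have a common solution. Indeed, the first is soluble because $(q,Q)=1$, and it implies the second mod $Q$. Since $B\equiv1\bmod R$, adding a suitable multiple of $Q$ to $j_0$ gives the second mod $QR$. So there are $H=Q$ solutions $j_0\in[1,Q^2R]$, all in one class mod $QR$.

Take $c=Q^2R$ and $U(x)=Q(Bx+qRx^2)$. Modulo $c$ we have $U^2\equiv Q^2x^2$ and $j_0U\equiv QB'x+QRpx^2$. Hence
\[
(j_0-\alpha)U+U^2\equiv Qx(B'-B\alpha)+Qx^2(Q-R\xi)\pmod c.
\]
For $0\le x<T$ the right-hand side is $o(1)$. This follows from Lemma \ref{lem:QR}, \eqref{eq:B}, and the bound $QT\xi/q\ll RT/q^3\ll q^{-0.001}$.

Since $B\le qR$, we have $0\le2U(x)\le4qQRT^2\le c$, so the integers $j_0+2U(x)$ lie in $[1,N]$. They are distinct: the residue $j_0+2Qx$ mod $QR$ determines $x$, because $2T<R$, and then $j_0$ is determined too.

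Finally, $QR\ll R^2/q\ll q^{4.682}$ and $N\ll R^3/q^2\ll q^{6.523}$. By \eqref{eq:cluster},
\[
R_{m,N}\gg q^{0.158m-4.682},\qquad R_{m,N}/N\gg q^{0.158m-11.205}.
\]
These tend to infinity for $m\ge30$ and $m\ge71$ respectively. Together with the first case, this proves Theorem \ref{thm:high}. \qed

\end{document}
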